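\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\p}[1]{\left( #1 \right)^{\langle p-1 \rangle}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}

\title[A Short Proof of the Optimal Frac.\ $p$-Hardy Inequality]
{A Short Proof of the Optimal Hardy Inequality for Fractional
$p$-Laplacians on the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

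\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Fischer and
Nietschmann on optimal Hardy-type weights for $\Delta_p^\sigma$ on $\ZZ$,
for all $p\in(1,\infty)$ and $\sigma\in(0,1/p)$. Criticality follows from
H\"older's inequality, applied to powers of the ground state, and from the
convexity of the ground state on the half-line. The proof needs neither a
ground state representation nor a distinction between $p<2$ and $p\geq2$.
\\[4mm]
\noindent 2020 {\em Mathematics Subject Classification.}
Primary 26D15; Secondary 26A33, 35J92
\end{abstract}

\maketitle

\section{Introduction}

A Hardy inequality bounds an energy from below by a weighted norm. For the
energy of a random walk, it expresses transience in quantitative form, and
one wants the weight to be as large as possible. The oldest example is
\[
\sum_{n=1}^\infty\abs{\phi(n)-\phi(n-1)}^p
\geq\Bigl(\frac{p-1}{p}\Bigr)^p\sum_{n=1}^\infty\frac{\abs{\phi(n)}^p}{n^p}
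\]
for $p>1$ and finitely supported $\phi$ with $\phi(0)=0$. Its constant is
sharp, and yet its weight can be enlarged \cite{FKP}. Weights that cannot be
enlarged are called critical. They are called optimal if, in addition, their
ground state has infinite weighted norm. General constructions of such
weights are due to \cite{DFP,DP} in the continuum and to \cite{KPP,F24} on
graphs.

For the fractional Laplacian on $\ZZ$, Ciaurri and Roncal \cite{CR} found a
Hardy weight, which Keller and Nietschmann \cite{KN} proved to be optimal.
Fischer and Nietschmann \cite{FN} extended this to all $p\in(1,\infty)$.
Their proof of criticality uses the non-linear ground state representation
of \cite{F23} to pass to a simplified energy, which has a second part when
$p\geq2$. They evaluate it on logarithmic cut-offs by estimating six double
sums.

Here we prove their theorem, Theorem~\ref{thm:main} below, without these
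steps. Let $u$ be the proposed ground state and $w$ its weight. We test the
Hardy inequality with truncations of $u^{1+\ep}$. By H\"older's inequality,
this power gives equality up to the factor
\[
\frac{(1+\ep)^p}{1+p\ep}=1+O(\ep^2).
\]
So $w$ is critical as soon as $\sum w_+u^{p+p\ep}=o(\ep^{-2})$. This
condition asks only for an upper bound on $w$. Such a bound is immediate
from the convexity of $u$ on $\NN_0$, and it shows that the sum is
$O(\ep^{-1})$.

The closest precedent for this argument that we know is the work of Hake,
Keller and Pogorzelski for $p=2$. In \cite{HKPa} they reach the optimal
weight on $\ZZ^d$ through the faster decaying ground states of neighbouring
weights, and in \cite{HKPb} they bound energies by applying Green's formula
to monotone functions of a potential. For general $p$, Das, Keller and
Pinchover \cite{DKP} obtain critical Hardy weights from powers of Green
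potentials, also on graphs that are not locally finite. Their weights are
non-negative, whereas those of Theorem~\ref{thm:main} can change sign
\cite[Section~3]{FN}.

The two pointwise inequalities that we use are known, and we include their
short proofs. One is the discrete Picone inequality, see
\cite[Lemma~2.6]{FS} and \cite[Proposition~4.2]{BF}. The other is an
inequality of Stroock--Varopoulos type, see \cite[Lemma~A.2]{BP}. The theorem
also contains a lower bound on $w$. For this part we claim no new idea: we
merge the Riemann sum argument of \cite[Proposition~5.1]{FN} and the
inversion $t\mapsto1/t$ of \cite[Proposition~3.1]{FN} into one shorter proof.
In the continuum, this inversion appears in \cite{FS}.

Section~\ref{s:setting} contains the definitions, the statements and the
tools. The two bounds on $w$ are proved in Section~\ref{s:sign}, and
optimality in Section~\ref{s:optimal}. In Section~\ref{s:positive} we also
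recover the strictly positive optimal weight of \cite{FN}.

\section{Setting the Scene}\label{s:setting}

\subsection{$p$-Laplacians on Graphs}

Let $p\in(1,\infty)$ and let $X$ be a countably infinite set. A \emph{graph}
over $X$ is a symmetric function $b\colon X\times X\to[0,\infty)$ with
$b(x,x)=0$ and $\sum_yb(x,y)<\infty$ for every $x$. We write
$\nabla_{x,y}f=f(x)-f(y)$, $\p{t}=\abs{t}^{p-1}\sgn(t)$ and
$t_+=\max\{t,0\}$. The finitely supported real functions on $X$ form the
space $C_c(X)$. For bounded $f$, for $\phi\in C_c(X)$ and for
$w\colon X\to\RR$, put
\begin{gather*}
\Delta_pf(x):=\sum_{y\in X}b(x,y)\p{\nabla_{x,y}f},\\
\E_p(\phi):=\frac12\sum_{x,y\in X}b(x,y)\abs{\nabla_{x,y}\phi}^p,
\qquad
w_p(\phi):=\sum_{X}w\abs{\phi}^p.
\end{gather*}
Exchanging $x$ and $y$ in an absolutely convergent sum gives Green's formula
\begin{equation}\label{eq:Green}
\sum_X\psi\,\Delta_pf
=\frac12\sum_{x,y\in X}b(x,y)\p{\nabla_{x,y}f}\nabla_{x,y}\psi,
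\qquad\psi\in C_c(X).
\end{equation}

We keep the terminology of \cite{FN}. A function $w\colon X\to\RR$ is a
\emph{Hardy-type weight} if $\E_p\geq w_p$ on $C_c(X)$, and a \emph{Hardy
weight} if it is also positive. A Hardy-type weight $w$ is
\emph{$p$-critical} if every Hardy-type weight $\tilde w\geq w$ equals $w$.
On a connected graph, the positive solution $u$ of $\Delta_pu=wu^{p-1}$ is
then called the \emph{Agmon ground state}. (It is unique up to a factor
\cite{F23}. This fact serves only to justify the name.) A $p$-critical weight
is \emph{$p$-null-critical}, or \emph{optimal}, if
$u\notin\ell^p(X,\abs{w})$.

\subsection{The Fractional $p$-Laplacian on $\ZZ$}

For $r>1$ and $0\neq\gamma\in(-\frac1r,\frac2r)$, define a kernel on $\ZZ$ by
\begin{equation}\label{eq:kappa}
\kappa_{r,\gamma}(x):=c_{r,\gamma}\,
\frac{\Gamma(\abs{x}-\frac{r\gamma}2)}{\Gamma(\abs{x}+1+\frac{r\gamma}2)},
\qquad
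c_{r,\gamma}:=\frac{2^{r\gamma}\,\Gamma(\frac{1+r\gamma}2)}
{\sqrt\pi\abs{\Gamma(-\frac{r\gamma}2)}},
\end{equation}
except that $\kappa_{r,\gamma}(0):=0$ if $\gamma>0$. This is the closed form
of the kernels obtained by integrating the heat kernel of $\ZZ$ against a
power of time, see \cite[Lemma~9.2]{CRSTV} and \cite[Section~2.2]{FN}. The
\emph{fractional $p$-Laplacian} $\Delta_p^\sigma$ is the operator $\Delta_p$
of the graph $b(x,y)=\kappa_{p,\sigma}(x-y)$ over $\ZZ$.

\subsection{Main Result}

The following is \cite[Theorem~2.3]{FN}.

\begin{theorem}\label{thm:main}
Let $p,q\in(1,\infty)$, $\sigma\in(0,\frac1p)$ and $\alpha\in(0,\frac1q)$.
Then
\[
w:=\frac{\Delta_p^\sigma\kappa_{q,-\alpha}}{\kappa_{q,-\alpha}^{p-1}}
\]
is a Hardy-type weight for the graph $\kappa_{p,\sigma}$, and it has the
following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{main:a} It is $p$-critical if $p(\sigma+1-q\alpha)\geq1$.
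\item\label{main:b} We have $\kappa_{q,-\alpha}\notin\ell^p(\ZZ,\abs{w})$ if
$p(\sigma+1-q\alpha)\leq1$.
\item\label{main:c} We always have $w(0)>0$. For
$\alpha>\frac{p-2+p\sigma}{(p-1)q}$, the weight is strictly positive off a
finite set, and $w(x)\asymp\abs{x}^{-p\sigma}$ as $\abs{x}\to\infty$.
\end{enumerate}
Consequently, $w$ is optimal for $p(\sigma+1-q\alpha)=1$.
\end{theorem}

The companion result \cite[Theorem~2.4]{FN} will follow in a few more lines.

\begin{theorem}\label{thm:positive}
In the setting of Theorem~\ref{thm:main}, let $p(\sigma+1-q\alpha)=1$. There
is $\eta>0$ such that, with $\hat u:=\min\{\kappa_{q,-\alpha},\eta\}$, the
function $\hat w:=\Delta_p^\sigma\hat u/\hat u^{p-1}$ is a strictly positive
optimal Hardy weight and $\hat w(x)\asymp\abs{x}^{-p\sigma}$ as
$\abs{x}\to\infty$.
\end{theorem}

Here $A\lesssim B$ means $A\leq CB$ with a constant $C>0$, and $A\asymp B$
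means $A\lesssim B\lesssim A$. These constants, and those in $O$-terms,
depend only on $p,q,\sigma,\alpha$.

\subsection{Toolbox}

\subsubsection{Two bounds on the energy}

Both lemmas hold on any graph.

\begin{lemma}[Picone inequality]\label{lem:Picone}
If $u>0$ is bounded, then $w=\Delta_pu/u^{p-1}$ is a Hardy-type weight.
\end{lemma}

\begin{proof}
Let $\phi\in C_c(X)$ and $\psi:=u\abs{\phi/u}^p$. If $u(x)>u(y)$, then
\[
\frac{\phi(x)}{u(x)}
=\frac{u(y)}{u(x)}\cdot\frac{\phi(y)}{u(y)}
+\frac{\nabla_{x,y}u}{u(x)}\cdot\frac{\nabla_{x,y}\phi}{\nabla_{x,y}u}
\]
is a convex combination. The convexity of $\abs{\,\cdot\,}^p$ therefore gives
\[
\p{\nabla_{x,y}u}\nabla_{x,y}\psi\leq\abs{\nabla_{x,y}\phi}^p.
\]
This inequality is symmetric in $x,y$ and trivial for $u(x)=u(y)$. Hence
\eqref{eq:Green} yields $w_p(\phi)=\sum_X\psi\,\Delta_pu\leq\E_p(\phi)$.
\end{proof}

\begin{lemma}[Stroock--Varopoulos inequality]\label{lem:SV}
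Let $u$ be bounded, let $\ep,\delta>0$, and suppose that
$v:=(u-\delta)_+\in C_c(X)$. Then
\[
\E_p(v^{1+\ep})\leq A_\ep\sum_Xv^{1+p\ep}\Delta_pu,
\qquad\text{where }A_\ep:=\frac{(1+\ep)^p}{1+p\ep}.
\]
\end{lemma}

\begin{proof}
If $u(x)\geq u(y)$, then $0\leq\nabla_{x,y}v\leq\nabla_{x,y}u$. So H\"older's
inequality gives
\[
\abs{\nabla_{x,y}(v^{1+\ep})}^p
=\Bigl(\int_{v(y)}^{v(x)}(1+\ep)t^\ep\dd t\Bigr)^p
\leq A_\ep\p{\nabla_{x,y}u}\nabla_{x,y}(v^{1+p\ep}).
\]
The outer terms are symmetric in $x,y$. Multiply by $b(x,y)/2$, sum, and
apply \eqref{eq:Green}.
\end{proof}

\subsubsection{Properties of the kernels}

Whenever we work on $\ZZ$, the parameters and $w$ are those of
Theorem~\ref{thm:main}, and we abbreviate
\[
k:=\kappa_{p,\sigma},\qquad u:=\kappa_{q,-\alpha},\qquad
s:=p\sigma,\qquad\beta:=1-q\alpha.
\]
Then $s,\beta\in(0,1)$ and $p(\sigma+1-q\alpha)=s+p\beta$. The condition on
$\alpha$ in part~\ref{main:c} becomes $s+(p-1)\beta<1$.

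The functions $k$ and $u$ are even, and they are strictly positive apart from
$k(0)=0$. Stirling's formula and \eqref{eq:kappa} give
\begin{equation}\label{eq:asymp}
\abs{x}^{1+s}k(x)\to c_{p,\sigma},\qquad
\abs{x}^{\beta}u(x)\to c_{q,-\alpha},\qquad\abs{x}\to\infty.
\end{equation}
In particular, $k(x)\asymp\abs{x}^{-1-s}$ for $x\neq0$, and
$u(x)\asymp(1+\abs{x})^{-\beta}$ on $\ZZ$. From $\Gamma(z+1)=z\Gamma(z)$ we
get
\begin{equation}\label{eq:ratio}
u(n)-u(n+1)=\frac{2\beta}{2n+1+\beta}\,u(n),\qquad n\in\NN_0.
\end{equation}
The right-hand side is positive, so $u$ is strictly decreasing on $\NN_0$.
But then the right-hand side is decreasing as well, so $u$ is convex on
$\NN_0$.

\section{On the Sign and Size of the Weight}\label{s:sign}

The function $w$ is even, so we only consider $x\geq0$.

\begin{lemma}[Upper bound]\label{lem:upper}
We have $w_+(x)\lesssim(1+\abs{x})^{-s}$ on $\ZZ$.
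\end{lemma}

\begin{proof}
Pairing the vertices $x+j$ and $x-j$, we write
\[
\Delta_p^\sigma u(x)=\sum_{j\geq1}k(j)
\Bigl[\p{u(x)-u(x+j)}-\p{u(x-j)-u(x)}\Bigr].
\]
For $j\leq x$, the bracket is at most $0$ because $u$ is convex on $\NN_0$.
For $j>x$, it is at most $2u(x)^{p-1}$ because $u>0$. Thus
$w(x)\leq2\sum_{j>x}k(j)\lesssim(1+x)^{-s}$.
\end{proof}

The next bound plays no role in the proof of criticality.

\begin{proposition}[Lower bound]\label{prop:lower}
If $s+(p-1)\beta<1$, then
\[
\liminf_{x\to\infty}x^sw(x)>0.
\]
\end{proposition}

\begin{proof}
Fix $\delta\in(0,\frac12)$ and split
\[
x^sw(x)=x^s\sum_{y\in\ZZ}k(x-y)\p{1-\frac{u(y)}{u(x)}}=N(x)+F(x),
\]
where $N(x)$ contains the terms with $\abs{y-x}\leq\delta x$.

\emph{The near terms cancel to first order.} Let $0<\abs{j}\leq x/2$ and
$h:=j/x$. By \eqref{eq:ratio}, for $\abs{n-x}\leq\abs{j}$,
\[
\log\frac{u(n+1)}{u(n)}=-\frac\beta n+O(n^{-2})
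=-\frac\beta x+O\Bigl(\frac{\abs{j}}{x^2}\Bigr).
\]
Summing over the $\abs{j}$ steps between $x$ and $x+j$ and exponentiating,
we find $1-u(x+j)/u(x)=\beta h\,(1+O(\abs{h}))$. Since
$\p{1+z}=1+O(\abs{z})$ for bounded $z$, it follows that
\[
\p{1-\frac{u(x+j)}{u(x)}}=\p{\beta h}+O(\abs{h}^p).
\]
The main term is odd in $j$, while $k$ is even. As $p>s$, we obtain
\begin{equation}\label{eq:near}
\abs{N(x)}\lesssim x^{s-p}\sum_{1\leq j\leq\delta x}j^{p-1-s}
\lesssim\delta^{p-s}.
\end{equation}

\emph{The far terms form a Riemann sum.} For $t\in\RR$, put
$y=\lfloor tx\rfloor$ and
\[
g_x(t):=x^{1+s}k(x-y)\p{1-\frac{u(y)}{u(x)}}1_{\{\abs{y-x}>\delta x\}},
\]
so that $F(x)=\int_\RR g_x(t)\dd t$. We have $\abs{t}x\leq1+\abs{y}$. If
$\abs{y-x}>\delta x$, this also gives
$(1+\abs{t})x\leq3x+\abs{y-x}\leq(1+3/\delta)\abs{y-x}$. Therefore
\[
\abs{g_x(t)}\lesssim
\delta^{-1-s}(1+\abs{t})^{-1-s}\bigl(1+\abs{t}^{-(p-1)\beta}\bigr),
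\]
which is integrable because $s>0$ and $(p-1)\beta<1$. By \eqref{eq:asymp} and
dominated convergence,
\begin{equation}\label{eq:far}
\lim_{x\to\infty}F(x)=c_{p,\sigma}\int_{\abs{t-1}>\delta}g(t)\dd t,
\qquad g(t):=\frac{\bigl(1-\abs{t}^{-\beta}\bigr)^{\langle p-1\rangle}}
{\abs{1-t}^{1+s}}.
\end{equation}

\emph{The integral is positive by inversion.} For $0<\abs{t}<1$, the
assumption $s-1<-(p-1)\beta$ gives
\[
G(t):=g(t)+\frac{g(1/t)}{t^2}
=\frac{(1-\abs{t}^\beta)^{p-1}}{(1-t)^{1+s}}
\Bigl(\abs{t}^{s-1}-\abs{t}^{-(p-1)\beta}\Bigr)>0.
\]
Up to finitely many points, the set $\{\abs{t-1}>\delta\}$ is the disjoint
union of $(-1,1-\delta)$, its image under $t\mapsto1/t$, and
$(1+\delta,\frac1{1-\delta})$. On the last interval we have $g>0$. Hence
\[
\int_{\abs{t-1}>\delta}g(t)\dd t\geq\int_{-1}^{1-\delta}G(t)\dd t
\geq\int_{-1}^0G(t)\dd t>0.
\]
The last integral does not depend on $\delta$. So the claim follows from
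\eqref{eq:near} and \eqref{eq:far} when $\delta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{main:c}]
The function $u$ has a strict maximum at $0$, so $w(0)>0$. The remaining
assertions follow from Lemma~\ref{lem:upper} and
Proposition~\ref{prop:lower}.
\end{proof}

\section{The Weight is Optimal}\label{s:optimal}

\subsection{Proof of Criticality}

The following criterion is valid on every graph.

\begin{proposition}[Criterion for criticality]\label{prop:criterion}
Let $u\colon X\to(0,\infty)$ be such that $\{u>\delta\}$ is finite for every
$\delta>0$, and let $w=\Delta_pu/u^{p-1}$. If
\[
S(\ep):=\sum_Xw_+u^{p+p\ep}=o(\ep^{-2})\qquad\text{as }\ep\searrow0,
\]
then $w$ is a $p$-critical Hardy-type weight.
\end{proposition}

\begin{proof}
The function $u$ is bounded, so $w$ is a Hardy-type weight by
Lemma~\ref{lem:Picone}. Let $\tilde w\geq w$ be a Hardy-type weight and let
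$x\in X$. Take $\ep>0$ with $S(\ep)<\infty$, take $\delta>0$, and put
$v:=(u-\delta)_+\in C_c(X)$. The inequality $\E_p\geq\tilde w_p$ and
Lemma~\ref{lem:SV} give
\begin{align*}
(\tilde w-w)(x)\,v(x)^{p+p\ep}
&\leq\E_p(v^{1+\ep})-w_p(v^{1+\ep})\\
&\leq\sum_Xw\,v^{1+p\ep}\bigl(A_\ep u^{p-1}-v^{p-1}\bigr)\\
&\leq\sum_Xw_+u^{1+p\ep}\bigl(A_\ep u^{p-1}-v^{p-1}\bigr).
\end{align*}
In the last step we used $0\leq v\leq u$ and Bernoulli's inequality
$A_\ep\geq1$, which make the bracket non-negative. The last summand is
dominated by $A_\ep w_+u^{p+p\ep}$, so letting $\delta\to0$ yields
\[
(\tilde w-w)(x)\,u(x)^{p+p\ep}\leq(A_\ep-1)S(\ep).
\]
Since $A_\ep-1=O(\ep^2)$, the right-hand side tends to $0$ as $\ep\to0$.
Thus $\tilde w(x)=w(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{main:a}]
By Lemma~\ref{lem:Picone}, $w$ is a Hardy-type weight for all admissible
parameters. If $s+p\beta\geq1$, then Lemma~\ref{lem:upper} and
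\eqref{eq:asymp} give, uniformly in $\ep\in(0,1)$,
\[
S(\ep)\lesssim\sum_{x\in\ZZ}(1+\abs{x})^{-1-p\beta\ep}
\leq1+\frac2{p\beta\ep}.
\]
Hence Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{Proof of Null-criticality}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{main:b}]
If $s+p\beta\leq1$, then $s+(p-1)\beta<1$. By Proposition~\ref{prop:lower},
for large $\abs{x}$,
\[
w(x)u(x)^p\gtrsim\abs{x}^{-s-p\beta}\geq\abs{x}^{-1}.
\]
This is not summable, so $u\notin\ell^p(\ZZ,\abs{w})$.
\end{proof}

For $s+p\beta=1$, both \ref{main:a} and \ref{main:b} apply. By the definition
of $w$, the function $u$ is a positive solution of
$\Delta_p^\sigma u=wu^{p-1}$, that is, the Agmon ground state. So $w$ is
optimal, and Theorem~\ref{thm:main} is proved.

\section{The Strictly Positive Weight}\label{s:positive}

We use the truncation of \cite[Section~6]{FN} and obtain criticality from
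Proposition~\ref{prop:criterion}.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By Proposition~\ref{prop:lower}, there is $R\in\NN$ such that $w(x)>0$ for
$\abs{x}>R$. Put $\eta:=u(R)$. If $\abs{x}\leq R$, then the non-constant
function $\hat u$ attains its maximum at $x$, so $\hat w(x)>0$. If
$\abs{x}>R$, then $\hat u(x)=u(x)$, and passing from $u$ to $\hat u$ only
lowers the values at the vertices $\abs{y}<R$. Hence
\[
0\leq\hat w(x)-w(x)
\leq\frac{u(0)^{p-1}}{u(x)^{p-1}}\sum_{\abs{y}<R}k(x-y)
\lesssim\abs{x}^{(p-1)\beta-1-s}\leq\abs{x}^{-s}.
\]
Thus $\hat w(x)\asymp(1+\abs{x})^{-s}$ and
$\hat u(x)\asymp(1+\abs{x})^{-\beta}$ on $\ZZ$. As $s+p\beta=1$, we get
$\sum_\ZZ\hat w\hat u^{p+p\ep}=O(\ep^{-1})$ as $\ep\searrow0$, and
$\sum_\ZZ\hat w\hat u^p=\infty$. The first relation gives criticality by
Proposition~\ref{prop:criterion}, and the second gives null-criticality.
\end{proof}

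\end{document}
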